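\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand*{\G}{\mathcal G}
\newcommand*{\R}{\mathbb R}
\newcommand*{\N}{\mathbb N}
\newcommand*{\T}{\mathrm T}
\newcommand*{\Id}{\mathrm{Id}}
\newcommand*{\diff}{\,\mathrm d}
\newcommand*{\total}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

\begin{document}
\title[Embeddings and normal factorisations]{Equivariant embeddings and\\ normal factorisations by averaging}
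\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bundle of smooth manifolds with an action of a proper groupoid embeds in an equivariant vector bundle over the object space, provided there are sufficiently many such vector bundles. Smooth equivariant maps then have normal factorisations, and these are unique up to equivalence. We give a short proof of these results of Emerson and Meyer. Averages of scalar functions against sections separate points and tangent vectors, and this replaces the local structure theory of compact group actions. Uniqueness comes from an explicit deformation. We also supply a countability hypothesis, without which the embedding theorem fails for actions that are not cocompact.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The topological index of a smooth map is computed by writing it as the composite of a zero section, an open embedding and the projection of a trivial vector bundle. For a compact group of symmetries, such \emph{normal factorisations} come from the embedding theorem of George Mostow~\cite{Mostow} and Richard Palais~\cite{Palais}. Heath Emerson and Ralf Meyer~\cite{EM} construct them for a proper groupoid~\(\G\) acting on a bundle of smooth manifolds~\(X\) over its object space~\(Z\). They assume either that \(Z\) has enough \(\G\)-vector bundles and \(\G\backslash X\) is compact, or that \(Z\) has a full \(\G\)-vector bundle and \(\G\backslash X\) is finite-dimensional. Their result has three parts. The space~\(X\) embeds in a \(\G\)-vector bundle over~\(Z\) \cite[Theorems 3.22 and 3.23]{EM}. Smooth \(\G\)-maps out of~\(X\) have normal factorisations, and \(\G\)-vector bundles over~\(X\) are subtrivial \cite[Theorem 3.25]{EM}. Finally, normal factorisations are classified up to equivalence by homotopy classes of maps \cite[Theorem 4.36]{EM}. We prove all three parts, as Theorems \ref{the:embedding}, \ref{the:factorisation} and~\ref{the:unique}, without using any result of~\cite{EM}.

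The embedding in~\cite{EM} is built from a model of the action near an orbit. One shows that the isotropy group acts through a Lie group, takes a tube around the orbit, finds a vector with prescribed stabiliser, extends the resulting map off one fibre, and checks that it remains an embedding nearby. We use none of these steps. For a function~\(\psi\) on~\(X\) and a section~\(\sigma\) of a \(\G\)-vector bundle over~\(Z\), neither of them equivariant, the formula
\begin{equation}
\label{eq:average}
u(x)=\int \psi(g^{-1}x)\; g\cdot\sigma\bigl(s(g)\bigr)\diff\mu^{\varrho(x)}(g)
\end{equation}
defines an equivariant map on all of~\(X\). By the Peter--Weyl Theorem, these maps separate points and tangent vectors. If the fibres have dimension~\(n\), then \(n\)~of them give an immersion near a given point, and one more removes the double points there. This works in the same way under both hypotheses, and it never looks at orbits or stabilisers in~\(X\).

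The uniqueness proof in~\cite{EM} combines homotopy invariance of equivariant vector bundles with an existence theorem for tubular neighbourhoods, based on complete metrics, and an isotopy theorem for them. We write down one standard factorisation for each map and deform any other factorisation into it by a single formula,~\eqref{eq:deformation}. One lemma about distances in a vector space turns both formulas into open embeddings.

The statement requires one correction. For the trivial group, an uncountable discrete space satisfies the second hypothesis above, but it embeds in no~\(\R^m\). So the embedding theorem needs a countability condition in that case, as Mostow's does. Ours holds if \(\G\backslash X\) is second countable, and for all locally trivial bundles with second countable fibre. If \(Z\) is metrisable, it is necessary as well as sufficient. The cocompact case, the subtriviality of vector bundles and the uniqueness theorem need no such condition.

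Several ingredients are old. Making equivariant maps from matrix coefficients goes back to \cite{Mostow,Palais}, and Lemma~\ref{lem:key} is a relative of the Peter--Weyl Theorem for groupoids of Rogier Bos~\cite{Bos}. Local embeddings are glued in the classical way, compare \cite[\S II.10]{Bredon} and~\cite{EM}. Embedding~\(X\) as a graph is also taken from~\cite{EM}. The triangle inequality argument in Lemma~\ref{lem:shrink} is the usual one for tubular neighbourhoods, see \cite[Theorem 6.24]{Lee} and \cite[Theorem 3.18]{EM}, and~\eqref{eq:deformation} is a variant of the familiar rotation trick. The closest later work that we know is restricted to finite isotropy groups. John Pardon~\cite{Pardon} lifts representable maps of compact orbifolds to embeddings in vector bundles. Enrique Becerra and Ernesto Lupercio~\cite[\S4]{BL} prove subtriviality over orbispaces, and they embed orbifolds by appealing to the embedding theory for compact groups.

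\smallskip

Section~\ref{sec:prelim} recalls the setting and the basic properties of averaging. Section~\ref{sec:embeddings} proves the embedding and factorisation theorems and ends with a discussion of the countability condition, which is not needed for the proofs. Section~\ref{sec:normal} proves uniqueness.

\section{Preliminaries on proper groupoids and averaging}
\label{sec:prelim}

We keep the conventions of~\cite{EM}. Groupoids, the spaces they act on, and their orbit spaces are paracompact and Hausdorff. The groupoid~\(\G\) has object space~\(Z\) and range and source maps \(r\) and~\(s\). Anchor maps are called~\(\varrho\), and a \emph{\(\G\)-map} is a continuous equivariant map. Vector bundles are real and have bounded rank. A vector bundle~\(V\) has total space~\(\total V\), projection~\(\pi_V\) and zero section~\(\zeta_V\). We write~\(E^X\) for the pull-back to~\(X\) of a \(\G\)-vector bundle~\(E\) over~\(Z\), and call direct summands of such pull-backs \emph{subtrivial}.

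A map is \emph{proper} if it is closed and has compact fibres. Properness is preserved by composition, base change and restriction to closed subsets. If \(A\) is proper over~\(Z\), then a continuous map over~\(Z\) from~\(A\) to a Hausdorff space is closed, and its image is proper over~\(Z\) (see \cite[I.10]{Bourbaki}).

\begin{definition}[\cite{EM}]
\label{def:proper}
The groupoid~\(\G\) is (numerably) \emph{proper} if the fibres \(\G^z\defeq r^{-1}(z)\) carry compactly supported regular probability measures~\(\mu^z\) such that
\begin{itemize}
\item \(g_*\mu^{s(g)}=\mu^{r(g)}\) for all \(g\in\G\);
\item \(z\mapsto\int F\diff\mu^z\) is continuous for each continuous function~\(F\) on~\(\G\);
\item the closure~\(S\) of \(\bigcup_z\supp\mu^z\) is proper over~\(Z\) through~\(r\).
\end{itemize}
\end{definition}

We fix such measures throughout. The isotropy group~\(\G_z^z\) is compact, because for \(g\in\supp\mu^z\) the map \(k\mapsto kg\) identifies it with a closed subset of \(\supp\mu^z\).

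\begin{definition}[\cite{EM}]
\label{def:manifold}
A map defined on an open subset of \(Z\times\R^n\) is \emph{smooth} if all its derivatives in the direction of~\(\R^n\) exist and are jointly continuous. A \emph{smooth \(\G\)-manifold} is a \(\G\)-space with an atlas of charts \(U\times\R^n\) over open sets \(U\subseteq Z\), for which the coordinate changes and the action are smooth. We write \(\T X\) for its vertical tangent bundle and~\(D\) for vertical derivatives. An \emph{embedding} is a smooth \(\G\)-map with injective derivative that is a homeomorphism onto its image. It is \emph{open} if its derivative is invertible.
\end{definition}

From now on, \(X\), \(Y\) and~\(W\) are smooth \(\G\)-manifolds. The Inverse Function Theorem and the basic theorems on ordinary differential equations allow a parameter in any topological space. Thus a smooth map is locally injective where its derivative is injective. An injective smooth \(\G\)-map with invertible derivative is an open embedding, with open image and smooth inverse.

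A product \(\chi(z)b(\xi)\) of bump functions in a chart is a smooth bump function on~\(X\) whose support is proper over~\(Z\). There are smooth partitions of unity as well. Indeed, take a continuous, locally finite one with supports in charts, and replace each member~\(\varphi\) by
\[
(z,\xi)\mapsto\sum_m c_m\,b_m(\xi)\,\min\{\varphi(z,\xi')\mid \xi'\in\overline{B_m}\}.
\]
Here \(B_m\) runs through the rational balls, \(b_m\ge0\) is smooth and positive exactly on~\(B_m\), and the \(c_m>0\) decay fast enough. This function is smooth and has the same zeros as~\(\varphi\), so it only remains to divide by the sum.

\begin{lemma}
\label{lem:average}
Let \(\phi\) be a continuous section of a \(\G\)-vector bundle over~\(X\). Then
\[
\bar\phi(x)\defeq\int g\cdot\phi(g^{-1}x)\diff\mu^{\varrho(x)}(g)
\]
is a continuous equivariant section. If the bundle and~\(\phi\) are smooth, then so is~\(\bar\phi\), and it may be differentiated under the integral sign.
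\end{lemma}

\begin{proof}
Equivariance follows from the invariance of the measures. Trivialise the bundle over a neighbourhood~\(U\) of~\(x_0\) and call the integrand \(F(g,x)\). Extend \(F(\cdot,x_0)\) to a continuous function~\(F_0\) on~\(\G\) by the Tietze Theorem. For \(\varepsilon>0\), the set of \((g,x)\in S\times_{r,\varrho}U\) with \(\norm{F(g,x)-F_0(g)}\ge\varepsilon\) is closed. Its image in~\(U\) is closed by properness and misses~\(x_0\). So near~\(x_0\), the section~\(\bar\phi\) is within~\(\varepsilon\) of the continuous function \(x\mapsto\int F_0\diff\mu^{\varrho(x)}\). This proves continuity. In the smooth case, we may differentiate under the integral sign because \(\mu^z\) has compact support, and the same argument applies to the derivatives of~\(F\).
\end{proof}

\begin{corollary}
\label{cor:average}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A \(\G\)-vector bundle over \(X\) or~\(Z\) has an invariant inner product, which may be chosen smooth if the bundle is smooth.
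\item A finite covering of~\(X\) by invariant open sets has a subordinate smooth invariant partition of unity.
\item If \(U\subseteq X\) is open and invariant and \(x\in U\), then there are invariant sets \(x\in U'\subseteq A\subseteq U\) with \(U'\) open and \(A\) closed and proper over~\(Z\).
\end{enumerate}
\end{corollary}

\begin{proof}
For~(1), average any inner product. For closed \(C\subseteq X\), the set \(S\cdot C\) is closed, because it is the image of the closed set \(\{(g,x)\mid g^{-1}x\in C\}\) under the proper map \(S\times_{r,\varrho}X\to X\). If \(C\) is proper over~\(Z\), then so is \(S\cdot C\), being the image of \(S\times_{s,\varrho}C\). For a function~\(\psi\), we therefore have \(\supp\bar\psi\subseteq S\cdot\supp\psi\). So averaging a smooth partition of unity gives~(2). For~(3), pick \(g\in\supp\mu^{\varrho(x)}\) and a bump function \(\psi\ge0\) with \(\psi(g^{-1}x)>0\) whose support lies in~\(U\) and is proper over~\(Z\). Then \(\varepsilon\defeq\bar\psi(x)/2\) is positive, and we take \(U'=\{\bar\psi>\varepsilon\}\) and \(A=\{\bar\psi\ge\varepsilon\}\).
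\end{proof}

We shall quote two classical theorems. The Peter--Weyl Theorem says that for a non-zero continuous real function~\(a\) on a compact group~\(K\), there is a vector~\(e\) in a finite-dimensional irreducible real representation with \(\int_K a(k)\,ke\diff k\ne0\). Ostrand's Theorem~\cite{Ostrand} says that an open covering \((U_i)_{i\in I}\) of a paracompact Hausdorff space of covering dimension at most~\(d\) is refined by an open covering \((U_{c,i})_{0\le c\le d,\,i\in I}\) such that \(U_{c,i}\subseteq U_i\) and, for each fixed~\(c\), the sets~\(U_{c,i}\) are disjoint.

\section{Equivariant embeddings and normal factorisations}
\label{sec:embeddings}

\subsection{Separating points and tangent vectors}

\begin{definition}[\cite{EM}]
There are \emph{enough} \(\G\)-vector bundles on~\(Z\) if each finite-dimensional representation of each group~\(\G_z^z\) is contained in the fibre at~\(z\) of some \(\G\)-vector bundle over~\(Z\). A \(\G\)-vector bundle~\(E\) over~\(Z\) is \emph{full} if each~\(E_z\) contains every irreducible representation of~\(\G_z^z\).
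\end{definition}

Up to Theorem~\ref{the:embedding}, we assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item there are enough \(\G\)-vector bundles on~\(Z\), and \(\G\backslash X\) is compact;
\item there is a full \(\G\)-vector bundle on~\(Z\), and \(\G\backslash X\) has finite covering dimension.
\end{enumerate}
In case~(a), we call all \(\G\)-vector bundles over~\(Z\) \emph{available}. In case~(b), only one fixed full bundle is available. Either way, every irreducible representation of every isotropy group occurs in an available bundle, and finitely many available bundles are always contained in a single one.

\begin{lemma}
\label{lem:key}
Let \(a\) be a continuous real function on~\(\G^z\) with \(a(g_0)\ne0\) for some \(g_0\in\supp\mu^z\). Then some available bundle~\(E\) has a continuous section~\(\sigma\) with
\begin{equation}
\label{eq:key}
\int a(g)\;g\cdot\sigma\bigl(s(g)\bigr)\diff\mu^z(g)\ne0.
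\end{equation}
\end{lemma}

\begin{proof}
Let \(K\defeq\G_z^z\). The Peter--Weyl Theorem gives an available bundle~\(E\), a vector \(e\in E_z\) and a linear functional~\(\ell\) on~\(E_z\) with \(\int_K a(kg_0)\,\ell(ke)\diff k>0\). Choose a continuous section~\(\sigma_0\) with \(\sigma_0(s(g_0))=g_0^{-1}e\) and put
\[
b(g)\defeq\int_K a(kg)\,\ell\bigl(kg\cdot\sigma_0(s(g))\bigr)\diff k
\qquad\text{for } g\in\supp\mu^z.
\]
This function is continuous and positive at~\(g_0\). It depends only on~\(s(g)\), by the invariance of Haar measure. Hence \(s(g_0)\) lies outside the compact set \(s(\{b\le0\})\). Let \(\chi\ge0\) be a continuous function on~\(Z\) that vanishes on this set but not at~\(s(g_0)\), and let \(\sigma\defeq\chi\sigma_0\). Since \(\mu^z\) is \(K\)-invariant, \(\ell\) maps the integral in~\eqref{eq:key} to \(\int\chi(s(g))\,b(g)\diff\mu^z(g)>0\).
\end{proof}

\begin{proposition}
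\label{pro:separate}
Let \(x\in X\). Each of the following exists for a suitable available bundle~\(E\):
\begin{enumerate}[label=\textup{(\arabic*)}]
\item given \(x'\ne x\) in the fibre of~\(x\), a smooth \(\G\)-map \(u\colon X\to\total E\) with \(u(x)\ne u(x')\);
\item given \(0\ne v\in\T_xX\), a smooth \(\G\)-map \(u\colon X\to\total E\) with \(Du(v)\ne0\);
\item given a \(\G\)-vector bundle~\(V\) over~\(X\) and \(0\ne v\in V_x\), an equivariant vector bundle map \(u\colon V\to E^X\) with \(u(v)\ne0\).
\end{enumerate}
\end{proposition}

\begin{proof}
For smooth~\(\psi\), formula~\eqref{eq:average} defines a smooth \(\G\)-map, namely, the average of the section \(\psi\cdot(\sigma\circ\varrho)\) of~\(E^X\). The vectors \(u(x)-u(x')\) and \(Du(v)\) are integrals as in~\eqref{eq:key}, with
\[
a(g)=\psi(g^{-1}x)-\psi(g^{-1}x')\qquad\text{and}\qquad a(g)=D\psi(g^{-1}v),
\]
respectively. Fix \(g_0\in\supp\mu^{\varrho(x)}\), choose~\(\psi\) with \(a(g_0)\ne0\), and take~\(\sigma\) from Lemma~\ref{lem:key}. For~(3), let \(\psi\) be a section of~\(V^*\), average \(\psi\otimes(\sigma\circ\varrho)\) in \(\Hom(V,E^X)\), and use \(a(g)=\psi(g^{-1}v)\).
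\end{proof}

\subsection{Subtrivial vector bundles}

\begin{theorem}
\label{the:subtrivial}
In both cases \textup{(a)} and~\textup{(b)}, every \(\G\)-vector bundle~\(V\) over~\(X\) is subtrivial.
\end{theorem}

\begin{proof}
Let \(V\) have rank at most~\(n\) and let \(x\in X\). Apply Proposition~\ref{pro:separate}.(3) at most \(n\)~times, each time to a non-zero vector of~\(V_x\) killed by the maps found so far. This gives a map \(V\to(E^{\oplus n})^X\), with \(E\) available, that is injective at~\(x\). The set where it is injective is open and invariant.

In case~(a), finitely many of these sets cover~\(X\). In case~(b), the target does not depend on~\(x\), so we may apply Ostrand's Theorem to \(\G\backslash X\) and combine the maps on disjoint sets. In both cases we get finitely many injective maps \(u_c\colon V\to E_c^X\), defined over invariant open sets that cover~\(X\). For a subordinate invariant partition of unity~\((\varphi_c)\), the map \(\bigoplus_c\varphi_cu_c\) is injective everywhere. Its image has an invariant orthogonal complement.
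\end{proof}

\subsection{The Embedding Theorem}

Let the fibres of~\(X\) have dimension at most~\(n\).

\begin{lemma}
\label{lem:local}
Each \(x\in X\) has an invariant open neighbourhood that embeds in \(\total{E^{\oplus(n+1)}}\) for an available bundle~\(E\).
\end{lemma}

\begin{proof}
Applying Proposition~\ref{pro:separate}.(2) at most \(n\)~times, we find a smooth \(\G\)-map \(u'\colon X\to\total{E^{\oplus n}}\) whose derivative is injective at~\(x\). Choose \(x\in U'\subseteq A\) as in Corollary~\ref{cor:average}.(3) inside the invariant open set where \(Du'\) is injective. Then \(u'\) is locally injective on~\(A\).

The set of \(y\in A\) with \(u'(y)=u'(x)\) is compact and discrete, hence finite. Enlarge~\(E\) so that Proposition~\ref{pro:separate}.(1) applies to each such \(y\ne x\). Then the maps with the same value at \(x\) and~\(y\) form a proper subspace of the real vector space of all smooth \(\G\)-maps \(X\to\total E\). Choose~\(u''\) outside these finitely many subspaces and let \(u\defeq(u',u'')\). Now \(x\) is the only point of~\(A\) that is mapped to~\(u(x)\).

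Since \(u\) is locally injective on~\(A\), the set of double points
\[
\{(y,y')\in A\times_ZA\mid y\ne y',\ u(y)=u(y')\}
\]
is closed. Since \(A\) is proper over~\(Z\), its projection~\(A_0\) to the first factor is closed as well. It is invariant and does not contain~\(x\). So \(O\defeq U'\setminus A_0\) is an invariant open neighbourhood of~\(x\). The map~\(u\) is injective on~\(O\), and \(A\cap u^{-1}(u(O))=O\). As \(u|_A\) is a closed map, \(u|_O\) is a homeomorphism onto its image.
\end{proof}

The next definition is the countability condition mentioned in the introduction. It clearly holds if \(\G\backslash X\) is Lindel\"of; see also Section~\ref{sec:countable}.

\begin{definition}
We call~\(X\) \emph{Lindel\"of over~\(Z\)} if each covering of~\(X\) by invariant open sets is refined by one that is a countable union of families of invariant open sets, where no fibre of~\(X\) meets two members of the same family.
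\end{definition}

\begin{theorem}
\label{the:embedding}
Assume~\textup{(a)}, or assume~\textup{(b)} and that \(X\) is Lindel\"of over~\(Z\). Then \(X\) embeds in the total space of a \(\G\)-vector bundle over~\(Z\).
\end{theorem}

\begin{proof}
We first cover~\(X\) by finitely many invariant open sets~\(O_c\) with embeddings \(u_c\colon O_c\to\total{E_c}\). In case~(a), this follows from Lemma~\ref{lem:local} and compactness.

In case~(b), the embeddings from Lemma~\ref{lem:local} have a common target~\(\total F\). Refine their domains to a countable union of families as in the definition above. The anchor map is open, so the members of the \(k\)th family lie over disjoint open subsets of~\(Z\). Hence their union~\(U_k\) has an embedding~\(v_k\) in~\(\total F\). Ostrand's Theorem gives invariant open sets \(U_{c,k}\subseteq U_k\) for \(0\le c\le d\) that cover~\(X\) and are disjoint for fixed~\(c\). Put \(O_c\defeq\bigcup_kU_{c,k}\) and let \(u_c\defeq(v_k,k)\) on~\(U_{c,k}\). This is an embedding in \(\total{F\oplus\R}\).

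Now take a smooth invariant partition of unity~\((\varphi_c)\) subordinate to~\((O_c)\) and let
\[
\iota\defeq(\varphi_c,\varphi_cu_c)_c\colon X\to\Bigl|\bigoplus_c\R\oplus E_c\Bigr|.
\]
Let \(\Omega_c\) be the open subset of the target where the \(c\)th real coordinate is positive. On \(\iota^{-1}(\Omega_c)\), we recover~\(u_c\) from~\(\iota\) by dividing by this coordinate, so \(\iota\) is an embedding there. These preimages of open sets cover~\(X\). Hence \(\iota\) is an embedding.
\end{proof}

\subsection{The Factorisation Theorem}
\label{sec:factorisation}

For the following constructions we only need an embedding \(\iota\colon X\to\total E\), which we fix. Choose an invariant inner product on~\(E\). We use~\(D\iota\) to regard \(\T X\) as a subbundle of~\(E^X\), and write \(E^X=\T X\oplus N\) with the orthogonal complement~\(N\).

\begin{definition}
Let \(V\) be a smooth \(\G\)-vector bundle over~\(X\). A \emph{thickening} is a smooth \(\G\)-map~\(h\) from an invariant open neighbourhood of the zero section in~\(\total V\) to \(\total{E^W}=W\times_Z\total E\) that has invertible derivative along the zero section and is of the form
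\[
h(v)=\bigl(a(v),\,\iota(x)+Pv\bigr)\qquad\text{for } v\in V_x,
\]
where \(P\colon V\to E^X\) is a smooth equivariant vector bundle map. A smooth, invariant, positive semi-definite quadratic form~\(q\) on~\(V\) is \emph{large} for~\(h\) if \(h\) is defined and is an open embedding on \(\{q<1\}\).
\end{definition}

The map \(\kappa_q(v)\defeq v/\sqrt{1+q(v)}\) is a diffeomorphism from~\(\total V\) onto \(\{q<1\}\) that fixes the zero section. So \(h\circ\kappa_q\) is an open embedding of all of~\(\total V\) if \(q\) is large.

\begin{lemma}
\label{lem:shrink}
Every thickening has a large quadratic form.
\end{lemma}

\begin{proof}
Choose a smooth invariant inner product on~\(V\). Adding \(\norm{Pv}^2\) to it, we arrange \(\norm{Pv}\le\norm v\). Call \(\delta>0\) \emph{good at~\(x\)} if \(h\) is defined, is injective and has invertible derivative on
\[
B(x,\delta)\defeq\{v\in V_y\mid \varrho(y)=\varrho(x),\ \norm{\iota(y)-\iota(x)}<2\delta,\ \norm v<\delta\}.
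\]
This condition is \(\G\)-invariant and passes to smaller~\(\delta\).

By the Inverse Function Theorem, \(h\) has these three properties on a neighbourhood of the zero vector at any point~\(x_0\). Since \(\iota\) is a homeomorphism onto its image, this neighbourhood contains \(B(x,\delta)\) for some~\(\delta\) and all~\(x\) near~\(x_0\). We patch these constants by a smooth partition of unity and then average over~\(\G\). A mean never exceeds the largest of the values averaged. So we obtain a smooth invariant function \(\delta\colon X\to(0,\infty)\) such that \(\delta(x)\) is good at~\(x\) for all~\(x\).

Let \(q(v)\defeq\norm v^2/\delta(x)^2\) for \(v\in V_x\). Then \(h\) is defined and has invertible derivative on \(\{q<1\}\). Suppose that \(v\in V_x\) and \(v'\in V_{x'}\) lie in this set and that \(h(v)=h(v')\). By symmetry, we may assume \(\delta(x')\le\delta(x)\). Then
\[
\norm{\iota(x')-\iota(x)}=\norm{Pv-Pv'}<2\delta(x).
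\]
So both vectors lie in \(B(x,\delta(x))\), and \(v=v'\).
\end{proof}

Give the fibres of~\(Y\) an invariant Riemannian metric by Corollary~\ref{cor:average}.(1). Its exponential map is a smooth \(\G\)-map on an invariant open neighbourhood of the zero section of~\(\T Y\). For a smooth \(\G\)-map \(f\colon X\to Y\), define
\begin{equation}
\label{eq:standard}
\theta_f(w,\nu)\defeq\bigl(\exp w,\ \iota(x)+\nu\bigr)
\qquad\text{for } (w,\nu)\in(f^*\T Y\oplus N)_x
\end{equation}
whenever \(\exp w\) is defined. Along the zero section, the derivative of~\(\theta_f\) is the invertible map \((\xi,w,\nu)\mapsto(Df(\xi)+w,\ \xi+\nu)\), where \(\xi\in\T_xX\). So \(\theta_f\) is a thickening, which we call the \emph{standard thickening} of~\(f\).

\begin{theorem}
\label{the:factorisation}
Under the hypotheses of Theorem~\textup{\ref{the:embedding}}, every smooth \(\G\)-map \(f\colon X\to Y\) factors as
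\[
f=\pi_{E^Y}\circ\hat f\circ\zeta_V
\]
with a smooth \(\G\)-vector bundle~\(V\) over~\(X\), a \(\G\)-vector bundle~\(E\) over~\(Z\) and an open embedding \(\hat f\colon\total V\to\total{E^Y}\). Moreover, all \(\G\)-vector bundles over~\(X\) are subtrivial.
\end{theorem}

\begin{proof}
Take~\(\iota\) from Theorem~\ref{the:embedding}, let \(V\defeq f^*\T Y\oplus N\), and let \(\hat f\defeq\theta_f\circ\kappa_q\) for a large form~\(q\). The last assertion is Theorem~\ref{the:subtrivial}.
\end{proof}

\subsection{The countability condition}
\label{sec:countable}

\begin{proposition}
\label{pro:countable}
Suppose that there is a continuous function \(\lambda\colon X\to[0,\infty)\) whose sublevel sets \(\{\lambda\le m\}\) are proper over~\(Z\). Then \(X\) is Lindel\"of over~\(Z\). Such a function exists if \(X\to Z\) is locally trivial with second countable fibre. It also exists if \(Z\) is metrisable and \(X\) embeds in a \(\G\)-vector bundle over~\(Z\).
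\end{proposition}

\begin{proof}
The set \(A_m\defeq\{\bar\lambda\le m\}\) is closed, invariant and contained in \(S\cdot\{\lambda\le m\}\), so it is proper over~\(Z\). Fix \(m\in\N\) and a covering of~\(X\) by invariant open sets. For \(z\in Z\), finitely many members~\(U_{z,j}\) cover the fibre of~\(A_m\) at~\(z\). They still cover~\(A_m\) over the invariant open neighbourhood \(Z\setminus\varrho(A_m\setminus\bigcup_jU_{z,j})\) of~\(z\). Since \(\G\backslash Z\) is paracompact, these neighbourhoods are refined by a covering \(\bigcup_{k\in\N}\mathcal O_k\), where each~\(\mathcal O_k\) consists of disjoint invariant open sets \cite[Theorem 5.1.12]{Engelking}. Let \(O\in\mathcal O_k\) lie in the neighbourhood of~\(z(O)\). For each triple \((m,k,j)\), the sets \(\{\bar\lambda<m\}\cap\varrho^{-1}(O)\cap U_{z(O),j}\) with \(O\in\mathcal O_k\) form one of the required families.

For a locally trivial bundle, patch proper functions on the fibre by a partition of unity on~\(Z\). Finally, let \(Z\) be metrisable and let \(\iota\colon X\to\total E\) be an embedding. By Lemma~\ref{lem:shrink} for the thickening~\(\theta_\varrho\), the set \(\iota(X)\) is closed in an open subset of~\(\total E\). Since \(\total E\) is metrisable, this subset is \(\{\beta>0\}\) for a continuous function \(\beta\ge0\). Let \(\lambda\defeq\norm\iota+1/(\beta\circ\iota)\). Then \(\iota\) identifies the sublevel sets of~\(\lambda\) with closed bounded subsets of~\(\total E\).
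\end{proof}

So for metrisable~\(Z\), Theorem~\ref{the:embedding} covers every instance of~(b) in which an embedding exists. We do not claim this for other~\(Z\). It is not enough, however, to ask only for second countable fibres.

\begin{example}
Let \(I\) be uncountable and let \(Z\subseteq\{0,1\}^I\) be the compact space of subsets of~\(I\) with at most two elements. Let \(\G\) consist of units only, and let \(X\defeq\bigsqcup_{\alpha\in I}\{z\in Z\mid\alpha\in z\}\). Then (b) holds, and the fibre over~\(z\) is the finite set~\(z\). Suppose that \(X\) embeds in a vector bundle over~\(Z\), and hence in some \(Z\times\R^m\). For each~\(\alpha\), there are then a rational ball~\(B_\alpha\) and a finite set \(F_\alpha\subseteq I\setminus\{\alpha\}\) such that, if \(\alpha\in z\) and \(z\cap F_\alpha=\emptyset\), then \(\alpha\) is the unique point over~\(z\) that is mapped into~\(B_\alpha\). Infinitely many~\(\alpha\) share the ball~\(B_\alpha\) and the size of~\(F_\alpha\). By counting pairs, two of them satisfy \(\beta\notin F_\alpha\) and \(\alpha\notin F_\beta\). This is a contradiction at \(z=\{\alpha,\beta\}\).
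\end{example}

\section{Uniqueness of normally non-singular maps}
\label{sec:normal}

\subsection{Equivalence of normally non-singular maps}

\begin{definition}[\cite{EM}]
A \emph{smooth normally non-singular map} from \(X\) to~\(Y\) is a triple \(\Phi=(V,E',\hat f)\), where \(V\) is a smooth subtrivial \(\G\)-vector bundle over~\(X\), \(E'\) is a \(\G\)-vector bundle over~\(Z\), and \(\hat f\colon\total V\to\total{E'^Y}\) is an open embedding. Its \emph{trace} is \(\pi_{E'^Y}\circ\hat f\circ\zeta_V\). Its \emph{lifting} along a \(\G\)-vector bundle~\(E\) over~\(Z\) is
\[
\Phi\oplus E\defeq(V\oplus E^X,\ E'\oplus E,\ \hat f\times_Z\Id_{\total E}).
\]
A \emph{smooth isotopy} is a family of such triples that depends smoothly on \(t\in[0,1]\); its ends are taken up to isomorphism of the two bundles. Two triples are \emph{smoothly equivalent} if they have smoothly isotopic liftings.
\end{definition}

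The isotopies that we construct are smooth families of open embeddings of a fixed bundle. They may be concatenated after making them stationary near their ends. We return to the setting of Section~\ref{sec:factorisation}.

\begin{lemma}
\label{lem:class}
Let \(h\) be a thickening on a subtrivial bundle~\(V\). The smooth isotopy class~\([h]\) of \((V,E,h\circ\kappa_q)\) does not depend on the large form~\(q\). If \(h\) is an open embedding of all of~\(\total V\), then it represents~\([h]\). If \((h_t)_{t\in\R}\) is a smooth family of thickenings on~\(V\), then \([h_0]=[h_1]\).
\end{lemma}

\begin{proof}
If \(q\) and~\(q'\) are large, then so are \(q+tq'\) and \(tq+q'\) for \(t\in[0,1]\). This proves the first claim. For the second, take \(q=0\). For the third, \((v,t)\mapsto(h_t(v),t)\) is a thickening on \(V\times\R\) with respect to the embedding \(\iota\times\Id\colon X\times\R\to\total{E\oplus\R}\). Lemma~\ref{lem:shrink} gives a smooth family of forms~\(q_t\) that are large for~\(h_t\), and \(h_t\circ\kappa_{q_t}\) is the required isotopy.
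\end{proof}

\subsection{The Uniqueness Theorem}

\begin{theorem}
\label{the:unique}
Assume that there is a smooth normally non-singular map from \(X\) to~\(Z\).
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If \(\T Y\) is subtrivial, or if all \(\G\)-vector bundles over~\(X\) are, then each smooth \(\G\)-map \(X\to Y\) is the trace of a smooth normally non-singular map.
\item Two smooth normally non-singular maps from \(X\) to~\(Y\) are smoothly equivalent if and only if their traces are smoothly \(\G\)-homotopic.
\end{enumerate}
\end{theorem}

\begin{proof}
The given normally non-singular map restricts on the zero section to an embedding \(\iota\colon X\to\total E\). Under either assumption in~(1), the bundle \(f^*\T Y\oplus N\) is subtrivial for any smooth \(\G\)-map~\(f\), and \(\theta_f\circ\kappa_q\) has trace~\(f\). This proves~(1).

Liftings preserve traces and isotopies induce homotopies of traces. Conversely, let \(\Phi_j=(V_j,E_j,\hat f_j)\) for \(j=0,1\) have smoothly homotopic traces. After lifting each along the other's bundle, we may assume \(E_0=E_1\). Let \(W\defeq\total{E_0^Y}\) and \(i_j\defeq\hat f_j\circ\zeta_{V_j}\colon X\to W\). Scaling in the fibres of \(W\to Y\) deforms~\(i_j\) into the trace of~\(\Phi_j\). So there is a smooth family of \(\G\)-maps \((i_t)_{t\in\R}\) through \(i_0\) and~\(i_1\). Fix an invariant Riemannian metric on the fibres of~\(W\). Its parallel transport is smooth and equivariant. The liftings \(\Phi_j\oplus E\) are open embeddings in~\(\total{E^W}\), and we compare them with the standard thickenings~\(\theta_{i_j}\).

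We claim that \(\Phi_j\oplus E\) represents~\([\theta_{i_j}]\), and drop the index~\(j\). The lifting is the map \((v,e)\mapsto(\hat f(v),e)\) on \(V\oplus E^X\). Adding \(t\,\iota(x)\) to~\(e\) for \(v\in V_x\) is an isotopy. It ends at the open embedding
\[
h_0(v,\eta,\nu)\defeq\bigl(\hat f(v),\ \iota(x)+\eta+\nu\bigr)
\qquad\text{for } (v,\eta,\nu)\in(V\oplus\T X\oplus N)_x.
\]
The derivative of~\(\hat f\) along the zero section is an isomorphism \(L\colon\T X\oplus V\to i^*\T W\). Let \(\tau_v\colon\T_{i(x)}W\to\T_{\hat f(v)}W\) be the parallel transport along the path \(p\mapsto\hat f(pv)\), \(p\in[0,1]\). For \(t\in\R\), put
\begin{equation}
\label{eq:deformation}
h_t(v,\eta,\nu)\defeq\Bigl(\exp\bigl(t\,\tau_{(1-t)v}L(-\eta,v)\bigr),\ \iota(x)+(1-t)\eta+\nu\Bigr)
\end{equation}
wherever the exponential is defined. For \(t=0\), this is the map above. For \(t=1\), it is~\(\theta_i\) composed with the bundle isomorphism \((v,\eta,\nu)\mapsto(L(-\eta,v),\nu)\).

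We compute the derivative of~\(h_t\) along the zero section. In the first component, the base point \(\hat f((1-t)v)\) contributes \(L(\xi,(1-t)v)\) for \(\xi\in\T_xX\), and the exponential adds \(tL(-\eta,v)\). So the derivative is
\[
(\xi,v,\eta,\nu)\mapsto\bigl(L(\xi-t\eta,\,v),\ \xi+(1-t)\eta+\nu\bigr).
\]
Its value determines \(v\), \(\nu\), \(\xi-t\eta\) and \(\xi+(1-t)\eta\). The last two differ by~\(\eta\), so it is invertible. Thus \((h_t)\) is a smooth family of thickenings, and the claim follows from Lemma~\ref{lem:class}. We also see that \(i^*\T W\oplus N\cong V\oplus E^X\) is subtrivial.

Finally, parallel transport along the paths \(t\mapsto i_t(x)\) identifies \(i_t^*\T W\) with \(i_0^*\T W\). This makes \((\theta_{i_t})\) a smooth family of thickenings on one subtrivial bundle, so that \([\theta_{i_0}]=[\theta_{i_1}]\). Hence \(\Phi_0\oplus E\) and \(\Phi_1\oplus E\) are smoothly isotopic.
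\end{proof}

Under the hypotheses of Theorem~\ref{the:embedding}, all the assumptions of Theorem~\ref{the:unique} hold by Theorem~\ref{the:factorisation}. The trace is then a bijection from smooth equivalence classes of smooth normally non-singular maps \(X\to Y\) onto smooth homotopy classes of smooth \(\G\)-maps.

\end{document}
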